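\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztwo}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\FR}{\mathsf{Z}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\SSS}{\mathsf{X}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\mt}{\mathsf{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\levi}{\mathfrak{l}}
\newcommand{\Cart}{\mathfrak{h}}
\newcommand{\Nic}{\mathfrak{B}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\ospn}{\mathfrak{osp}(2\vert 2n)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
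\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Main}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{Ex}[Lem]{Example}

\title[Relative modular categories from Levi subalgebras]{Relative modular categories from Levi subalgebras of $\mathfrak{osp}(2\vert 2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a relative modular category to each reductive Levi subalgebra of $\ospn$, at every root of unity $q$ with $q^4\neq 1$ for which the Levi subalgebra has a non-empty alcove. The Cartan subalgebra gives the weight modules over the unrolled quantum group, and the other categories are obtained by a homological reduction. At odd roots of unity the construction also applies to simple Lie algebras and to other basic classical Lie superalgebras.
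\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A quantum group at a root of unity leads to a $3$-dimensional topological quantum field theory (TQFT) in two different ways. In the first, one keeps only integral weights, divides the tilting modules by the negligible ones \cite{AP} and applies the Reshetikhin--Turaev construction. In the second, one allows arbitrary complex weights for the restricted unrolled quantum group. The resulting category is graded by a torus and is semisimple in all degrees outside a critical set. Its structure is axiomatized by the notion of a relative modular category, from which Costantino, Geer and Patureau-Mirand \cite{CGP} and De Renzi \cite{DR} obtain a TQFT for manifolds with flat connections.

The second route has been followed for simple Lie algebras \cite{DGP} and for several Lie superalgebras, among them $\mathfrak{sl}(m\vert n)$ with $m\neq n$ \cite{AGP} and $\mathfrak{osp}(1\vert 2)$ \cite{CHRY}. Recently Porter and Young \cite{PY} proved that the category $\cat$ of weight modules for $\ospn$ at $q=e^{2\pi i/r}$ is relative modular, provided that $r$ is odd and does not divide $n$.

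The Kirby colors in these theorems have weights which are generic in every direction. If a weight is integral on a single even coroot, then its degree is critical, and a denominator vanishes in the formula of \cite{PY} for the modified dimension. Between the two routes lie the weights which are integral for a Levi subalgebra and generic in the remaining directions. We know of two earlier constructions with such weights. For $\mathfrak{sl}(m\vert n)$ and its even part, Anghel, Geer and Patureau-Mirand \cite{AGP} obtained a relative pre-modular category by discarding the morphisms which are negligible for a modified trace. Their conjecture that it is relative modular was disproved by Geer, Patureau-Mirand and Rupert \cite{GPR}. In connection with $\mathfrak{sl}(2\vert 1)$, Creutzig and Lentner \cite{CL} built a non-semisimple modular category from a Nichols algebra in the semisimplified category of $U_q(\mathfrak{sl}(2))$.

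In this paper we extend the theorem of Porter and Young from the Cartan subalgebra to all reductive Levi subalgebras. Let $J$ be a set of even simple roots, with Levi subalgebra $\levi$, and let $\R$ be the category of weight modules over Lusztig's divided power quantum group of $\levi$. The roots outside $\levi$ give a finite-dimensional Hopf algebra $B$ in $\R$. We would like to move $B$ to the semisimplified tilting category $\overline{\T}$ and, as in \cite{CL}, take Yetter--Drinfeld modules there. This cannot be done directly, because $B$ need not be tilting (Example \ref{ex:notTilting}). We therefore replace modules by complexes of tilting modules, which gives a braided functor
\[
\Phi:\R\longrightarrow D^b(\R)\simeq K^b(\T)\longrightarrow K^b(\overline{\T}).
\]
Let $\cat^J$ be the abelian category of Yetter--Drinfeld modules over $\Phi(B)$.

\begin{Main}
Let $\g=\ospn$ with $n\geq 1$, and let $q=e^{2\pi i/r}$ with $r\geq 3$, $r\neq 4$. For every set $J$ of even simple roots whose alcove is non-empty, the category $\cat^J$ is relative modular.

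The same holds if $\g$ is a simple Lie algebra or a basic classical Lie superalgebra, other than $\mathfrak{psl}(m\vert m)$ and $D(2\vert 1;\alpha)$ with $\alpha\notin\mathbb{Q}$, provided that $r\geq 3$ is odd and prime to the non-zero inner products of roots.
\end{Main}

Consider $\g=\ospn$ and let $\ell$ be the order of $q^2$. The structure group of $\cat^J$ is a torus of dimension $n+1-|J|$, and the relative modularity parameter is $\pm\ell^{n+1}$. The alcove condition holds for all $2^n$ sets $J$ when $\ell>2n$. It always holds for $J=\varnothing$, where we recover the theorem of \cite{PY} without the assumptions that $r$ is odd and $r\nmid n$ (Corollary \ref{cor:PY}). Our main concern is $J\neq\varnothing$. For odd $r$, the whole structure group then lies in the critical set of \cite{PY}. For a simple Lie algebra, the categories $\cat^J$ interpolate between those of \cite{DGP} and the semisimple categories of \cite{AP}.

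The proof occupies Section \ref{sec:main}. Its main steps are as follows.
\begin{itemize}
\item Theorem \ref{thm:generic}: $\cat^J$ is generically semisimple. The argument needs no presentation of $\Phi(B)$.
\item Proposition \ref{prop:ribbon}: the pivotal structure of $\cat$ passes through $\Phi$ and makes $\cat^J$ a ribbon category.
\item Theorem \ref{thm:dim}: the simple projective objects and their modified dimensions are given by a product formula. For $\ospn$ and odd $r$, it is the formula of \cite{PY} with the vanishing denominators deleted.
\item Lemma \ref{lem:transparent}: the transparent objects of degree zero are sums of simple currents of the alcove. We put all of these in the free realization, including those which do not come from one-dimensional modules.
\end{itemize}
The stabilization coefficients are computed in Section \ref{sec:stab}.

By \cite{DR}, each $\cat^J$ defines a decorated TQFT. If $J$ consists of all even simple roots of $\ospn$ and $4\mid r$, then the structure group is $\C^\times$ and the theory is built from $\mathfrak{sp}(2n)$ at an integer level. This makes it a candidate for the supergroup Chern--Simons theory of Mikhaylov and Witten \cite{MW}, although we prove nothing in that direction. We also do not treat sets $J$ which contain odd roots, or even $r$ for algebras other than $\ospn$.

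\section{Reminders on relative modular categories}

\subsection{Ribbon categories}

A tensor category is a locally finite $\C$-linear abelian rigid monoidal category with simple unit $\unit$; see \cite{EGNO}. In a braided pivotal category, let $\theta_X$ and $\theta'_X$ be the right and left partial traces of $c_{X,X}$. Both are twists, in the sense that $\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$, and $\theta'_X$ is dual to $\theta_{X^\vee}$. The category is ribbon when $\theta=\theta'$. Pivotal structures on a rigid braided category correspond bijectively to twists $\theta$, so a braided functor which preserves $\theta$ is pivotal.

Let $S'(X,Y)\in\End(Y)$ be the right partial trace of $c_{X,Y}c_{Y,X}$. If an endomorphism $f$ is a scalar, we denote the scalar by $\langle f\rangle$. An object is \emph{transparent} in a subcategory if its double braiding with every object of that subcategory is the identity.

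\subsection{Relative modular categories}

A subset $\SSS$ of an abelian group $\Gr$ is \emph{symmetric} if $\SSS=-\SSS$, and \emph{small} if $\Gr$ is not a finite union of translates of $\SSS$.

\begin{Def}[\cite{DR}]
Let $\mathcal D=\bigoplus_{g\in\Gr}\mathcal D_g$ be a graded ribbon tensor category and $\SSS\subset\Gr$ a small symmetric subset. A \emph{relative pre-modular} structure consists of the following.
\begin{enumerate}
\item A non-zero modified trace $\mt$ on the projective objects. We put $\qd(V)=\mt_V(\id_V)$.
\item A \emph{free realization}: a monoidal functor $\sigma:\FR\to\mathcal D_0$ from an abelian group, with $\theta_{\sigma(z)}=\id$, through which $\FR$ acts freely on the isomorphism classes of simple objects.
\item A bicharacter $\psi:\Gr\times\FR\to\C^\times$ such that the double braiding of $\sigma(z)$ with any object of $\mathcal D_g$ is $\psi(g,z)$.
\end{enumerate}
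For $g\notin\SSS$, we require that $\mathcal D_g$ be semisimple with finitely many $\FR$-orbits of simple objects. Let $\Theta(g)$ be a set of representatives. For $h\notin\SSS$ and $Y\in\mathcal D_0$, put
\[
f^h_Y=\sum_{U\in\Theta(h)}\qd(U)\,S'(U,Y).
\]
The category is \emph{relative modular} if there is $\zeta\in\C^\times$ such that
\begin{equation}\label{eq:mod}
\qd(V)\,f^h_{V\otimes V'^\vee}=
\begin{cases}\zeta\,\coev_V\circ\ev_V&\text{if }V=V',\\0&\text{otherwise,}\end{cases}
\end{equation}
for all $g,h\notin\SSS$ and $V,V'\in\Theta(g)$.
\end{Def}

We use three known facts.
\begin{enumerate}
\item[(F1)] Suppose that a ribbon tensor category has enough projectives and is \emph{unimodular}, that is, the projective cover of $\unit$ has socle $\unit$. Then it has a nondegenerate modified trace on its projectives, unique up to a scalar \cite{GKP}. In particular, simple projectives have non-zero modified dimension. For projective $U$ and $V$, we have $\mt_V(S'(U,V))=\mt_U(S'(V,U))$.
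\item[(F2)] In a relative pre-modular category, the image of $f^h_{V\otimes V'^\vee}$ is transparent in $\mathcal D_0$. This follows from the handle slide property \cite[Lem.~5.9]{CGP}; see \cite[\S4]{GPR}.
\item[(F3)] The stabilization coefficient
\[
\Delta_-=\sum_{U\in\Theta(g)}\qd(U)\langle\theta_U\rangle^{-1}\langle\theta_V\rangle^{-1}\langle S'(U,V)\rangle
\]
does not depend on $g\notin\SSS$ or on $V\in\Theta(g)$ \cite[Lem.~5.10]{CGP}, \cite[\S3]{GPR}. In a relative modular category, $\Delta_+\Delta_-=\zeta$ \cite{DR}.
\end{enumerate}

\subsection{Yetter--Drinfeld modules}\label{sec:YD}

We refer to \cite{Bes} and \cite[Ch.~3]{HS}. Let $H$ be a Hopf algebra with invertible antipode in a braided tensor category $\mathcal D$, with product $m$, coproduct $\Delta_H$ and counit $\epsilon_H$. A Yetter--Drinfeld module is an object $Y\in\mathcal D$ with a left action $a$ and a left coaction $\delta$ such that
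\begin{multline}\label{eq:YD}
(m\otimes\id)(\id\otimes c_{Y,H})(\delta a\otimes\id)(\id\otimes c_{H,Y})(\Delta_H\otimes\id)\\
=(m\otimes a)(\id\otimes c_{H,H}\otimes\id)(\Delta_H\otimes\delta).
\end{multline}
These objects form a tensor category $\YD(H)$ with braiding
\begin{equation}\label{eq:braid}
\tilde c_{X,Y}=(a_Y\otimes\id_X)(\id_H\otimes c_{X,Y})(\delta_X\otimes\id_Y).
\end{equation}
The forgetful functors to $H$-modules, to $H$-comodules and to $\mathcal D$ are monoidal. An object with trivial action and coaction satisfies \eqref{eq:YD} exactly when its double braiding with $H$ is trivial.

For $X\in\mathcal D$, the free module $H\otimes X$ has a unique Yetter--Drinfeld structure in which $X$ is coinvariant. This is the \emph{Verma module} $M(X)$, and
\begin{equation}\label{eq:adj}
\Hom_{\YD(H)}(M(X),Y)=\Hom_{\mathcal D}(X,Y^{\mathrm{co}\,H}).
\end{equation}
We also use the Yetter--Drinfeld module $H_{\mathrm{ad}}$, which is $H$ with the coaction $\Delta_H$ and the adjoint action. All these structures are given by formulae in the structure maps of $H$. Hence a braided monoidal functor $\Phi$, exact or not, induces a braided functor $\YD(H)\to\YD(\Phi H)$ which preserves Verma modules and $H_{\mathrm{ad}}$.

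\section{Quantum groups associated with a Levi subalgebra}

\subsection{Root data}

Put $q^z=e^{2\pi i z/r}$ and $\{z\}=q^z-q^{-z}$ for $z\in\C$. Let $\ell$ be the order of $q^2$. We work throughout in one of two cases.

\smallskip
\emph{Case I.} Here $\g=\ospn$, $r\geq 3$ and $r\neq 4$. As in \cite{PY}, the space $\Cart^\vee$ has an orthogonal basis $\delta_0,\dots,\delta_n$ with $\langle\delta_0,\delta_0\rangle=-1$ and $\langle\delta_i,\delta_i\rangle=1$ for $i\geq 1$. The simple roots are $\alpha_i=\delta_i-\delta_{i+1}$ for $0\leq i<n$ and $\alpha_n=2\delta_n$. Only $\alpha_0$ is odd. The root lattice $\Lambda_R$ consists of the vectors in $\Z^{n+1}$ with even coordinate sum.

\emph{Case II.} Here $\g$ is any other simple Lie algebra or basic classical Lie superalgebra, except $\mathfrak{psl}(m\vert m)$ and $D(2\vert 1;\alpha)$ with $\alpha\notin\mathbb Q$. Choose any system of simple roots $\alpha_i$, and scale the invariant form so that $\Lambda_R$ is an even lattice. The integer $r\geq 3$ is odd and prime to all non-zero inner products of roots. For the series $\mathfrak{sl}$ and $\mathfrak{osp}$, with the smallest scaling, this only requires $r$ to be odd.
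\smallskip

Let $\Gamma=\Cart^\vee\times\Ztwo$. We call its elements weights and write $\bar\lambda$ for the parity of $\lambda$. The form and the Weyl group ignore the parity. Roots, and their integer combinations, are regarded as elements of $\Gamma$ with their usual parity.

Let $\Delta^+$ be the set of positive roots $\beta$ such that $\beta/2$ is not a root, and $\Delta^+_{\bar1}$ the set of odd positive roots. Let $N_\beta$ be the order of $(-1)^{\bar\beta}q^{\langle\beta,\beta\rangle}$. It is even when $\beta$ is odd. Define
\[
\pi=\sum_{\beta\in\Delta^+}(N_\beta-1)\beta=\kappa-2\rho,
\qquad
\kappa=\sum_{\beta\in\Delta^+,\ \langle\beta,\beta\rangle\neq0}N_\beta\beta,
\]
where $\rho$ is the super Weyl vector. Let $\varepsilon=1$ if $4\mid r$ and $\varepsilon=0$ otherwise. Then $\varepsilon|\Delta^+_{\bar1}|$ is even. Put
\[
\theta(\lambda)=(-1)^{\varepsilon\bar\lambda}q^{-\langle\lambda,\lambda-\pi\rangle},
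\quad\text{so that}\quad
\theta(\lambda+\mu)=\theta(\lambda)\theta(\mu)q^{-2\langle\lambda,\mu\rangle}.
\]

Fix a set $J$ of even simple roots. It defines a reductive Levi subalgebra $\levi\supset\Cart$, with positive roots $\Delta_J^+$, Weyl vector $\rho_J$, Weyl group $W$ and longest element $w_0$. Set
\[
\Gamma_J=\{\lambda\in\Gamma\mid\langle\lambda,\alpha^\vee\rangle\in\Z\text{ for all }\alpha\in J\},
\qquad Q=\Z J,\qquad Q'=\sum_{\alpha\in\Delta_J^+}\Z N_\alpha\alpha.
\]
The weights of degree zero will be the following subgroup $\Lambda\subset\Gamma_J$, which contains all roots:
\[
\Lambda=
\begin{cases}
\Lambda_R\times\Ztwo&\text{in Case I with }4\nmid r,\\
\{(\lambda,\lambda_0\bmod 2)\mid\lambda\in\Z^{n+1}\}&\text{in Case I with }4\mid r,\\
\Gamma_J\cap(e^{-1}\Lambda_R\times\Ztwo)&\text{in Case II.}
\end{cases}
\]
In the last line we have written the determinant of the Cartan matrix of $J$ as $ee'$, where every prime factor of $e$ divides $r$ and $e'$ is prime to $r$. Finally, let
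\[
\Lambda^\perp=\{z\in\Lambda\mid q^{2\langle z,\mu\rangle}=1\text{ for all }\mu\in\Lambda\}.
\]
Since $q^{2\langle N_\alpha\alpha,\lambda\rangle}=1$ for $\alpha\in\Delta_J^+$ and $\lambda\in\Gamma_J$, we have $Q'\subset\Lambda^\perp$.

\begin{Lem}\label{lem:lattice}
The following statements hold.
\begin{enumerate}
\item $(-1)^{\varepsilon\bar\alpha_i}q^{\langle\pi,\alpha_i\rangle}=q^{-\langle\alpha_i,\alpha_i\rangle}$ for every simple root $\alpha_i$.
\item $\theta$ is trivial on $\Lambda^\perp$, and $\Lambda/\Lambda^\perp$ is finite. In Case I its order is $\ell^{n+1}$.
\item $\Lambda^\perp\cap Q=Q'$.
\end{enumerate}
\end{Lem}

\begin{proof}
As $\langle2\rho,\alpha_i\rangle=\langle\alpha_i,\alpha_i\rangle$, statement (1) means that $q^{\langle\kappa,\alpha_i\rangle}=(-1)^{\varepsilon\bar\alpha_i}$.

Consider Case I, where $\rho\in\Z^{n+1}$. Suppose that $4\nmid r$. Then $\ell$ is odd and $N_\alpha=\ell$ for all even roots. So $\kappa\in2\ell\Z^{n+1}$, which gives (1). Pairing with the vectors $2\delta_i\in\Lambda_R$ shows that $\Lambda^\perp=\ell\Lambda_R\times\Ztwo$. For $v\in\Lambda_R$, both $\langle v,v\rangle$ and $\langle\pi,v\rangle$ are even, so $\theta(\ell v)=1$. Moreover $\ell\Lambda_R\cap Q=\ell Q=Q'$.

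Suppose that $4\mid r$. Then $\ell=r/2$ is even, $N_{\delta_i\pm\delta_j}=\ell$ and $N_{2\delta_i}=\ell/2$ for $1\le i<j$. Hence $\kappa=\ell\sum_{i\geq1}(2n-2i+1)\delta_i$. Its pairing with $\alpha_i$ is $2\ell$ for $i\geq1$, and an odd multiple of $\ell$ for $i=0$. This gives (1). We have $\Lambda^\perp=\ell\Z^{n+1}\times\{\bar0\}$, and $\theta$ is trivial there because $\ell$ is even and $\pi\in2\Z^{n+1}$. The vectors $N_{\alpha_i}\alpha_i$ with $i\geq1$ are part of a basis of $\ell\Z^{n+1}$, which gives (3).

In Case II we have $\kappa\in r\Lambda_R$, which gives (1). The form takes values in $e^{-2}\Z$ on $\Lambda$, so $re^2\Lambda\subset\Lambda^\perp$. Since $e$ and $r$ are odd, every $z\in\Lambda^\perp$ satisfies $\langle z,\Lambda\rangle\subset r\Z$, and so $\theta(z)=1$. Suppose also that $z=\sum_{\alpha\in J}z_\alpha\alpha\in Q$. If $\omega_\alpha\in\mathbb QJ$ is a fundamental weight of $J$, then $e'\omega_\alpha\in\Lambda$. Hence $r$ divides $e'z_\alpha\langle\alpha,\alpha\rangle/2$, and therefore divides $z_\alpha$. Thus $z\in rQ=Q'$.
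\end{proof}

The affine Weyl group $W\ltimes Q'$ acts on $\Gamma_J$ by $w\cdot\lambda=w(\lambda+\rho_J)-\rho_J$. A weight is \emph{regular} if $\langle\lambda+\rho_J,\alpha^\vee\rangle\notin N_\alpha\Z$ for all $\alpha\in\Delta_J^+$. A regular weight has trivial stabilizer, and its orbit contains exactly one point of the \emph{alcove}
\[
A=\{\lambda\in\Gamma_J\mid0<\langle\lambda+\rho_J,\alpha^\vee\rangle<N_\alpha\text{ for all }\alpha\in\Delta_J^+\}.
\]
\emph{From now on we assume that $A$ is non-empty}, or equivalently that $0\in A$. In Case I this holds for every $J$ if $\ell>2n$.

\subsection{The unrolled quantum group}

Give $\Gamma$-graded vector spaces the braiding
\[
v\otimes w\mapsto(-1)^{\bar\lambda\bar\mu}q^{-\langle\lambda,\mu\rangle}\,w\otimes v,
\]
where $v$ and $w$ have weights $\lambda$ and $\mu$. Let $\Nic$ be the Nichols algebra on generators $F_i$ of weights $-\alpha_i$. In both cases it is of Cartan or super type with positive roots $\Delta^+$ \cite[\S\S4--5]{AA}, so that
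\begin{equation}\label{eq:chNic}
\ch\Nic=\prod_{\beta\in\Delta^+}\big(1+e^{-\beta}+\dots+e^{-(N_\beta-1)\beta}\big).
\end{equation}
Put $\cat=\YD(\Nic)$. By double bosonization \cite{Maj}, this is the category of finite-dimensional weight modules over the restricted unrolled quantum group whose positive and negative parts are Nichols algebras. In Case I with $r$ odd it is the braided category of \cite{PY}: the negative part used there surjects onto the Nichols algebra, and both have dimension $r^{n^2}2^{2n}$.

The square of the antipode multiplies $E_i$ by $q^{-\langle\alpha_i,\alpha_i\rangle}$. By Lemma \ref{lem:lattice}(1), the operator
\begin{equation}\label{eq:pivot}
(-1)^{\varepsilon\bar\lambda}q^{\langle\pi,\lambda\rangle}\quad\text{on the space of weight }\lambda
\end{equation}
is therefore a pivot, and it defines a pivotal structure on $\cat$. In Case I with $r$ odd it is the pivot $K_\pi$ of \cite{PY}.

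\subsection{Modules with divided powers}

Let $\R$ be the category of finite-dimensional $\Gamma_J$-graded weight modules over Lusztig's divided power quantum group of $\levi$. It is braided by the quasi-$R$-matrix composed with the braiding above \cite[Ch.~32]{Lus}, and \eqref{eq:pivot} makes it pivotal. It is graded by $\Gamma_J/Q$.

Define $\xi\in\Cart^\vee$ by $\langle\xi,\alpha_i\rangle=0$ for $\alpha_i\in J$ and $\langle\xi,\alpha_i\rangle=1$ otherwise. We regard its multiples as even weights. The \emph{height} of a class $\lambda+Q$ is $\langle\xi,\lambda\rangle$.

For $\alpha_i\notin J$, let $V_i\in\R$ be the simple module of highest weight $-\alpha_i$. Let $B=\bigoplus_{k\geq0}B_k$ be the Nichols algebra of $\bigoplus_iV_i$. Then $B_k$ has height $-k$.

\begin{Prop}\label{prop:B}
The Hopf algebra $B$ is finite-dimensional, with
\begin{equation}\label{eq:chB}
\ch B=\prod_{\beta\in\Delta^+\setminus\Delta_J^+}\big(1+e^{-\beta}+\dots+e^{-(N_\beta-1)\beta}\big).
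\end{equation}
Put $\M^J=\YD(B)$. The pivotal structure of $\R$ lifts to $\M^J$, and forgetting the divided powers is a faithful braided pivotal functor $\M^J\to\cat$.
\end{Prop}

\begin{proof}
Let $\Nic_J\subset\Nic$ be the Nichols algebra generated by the $F_j$ with $\alpha_j\in J$. It is the negative part of the small quantum group of $\levi$ \cite{Len}, and the quasi-$R$-matrix involves only the small quantum group. So restriction is an exact faithful braided functor $\R\to\YD(\Nic_J)$. Such a functor commutes with the formation of Nichols algebras.

Each $V_i$ remains simple after restriction. In Case II its highest weight is restricted, so this is Lusztig's theorem \cite[\S7]{Lus89}. In Case I, $V_i$ is built from vector representations of the simple factors of $\levi$ and their duals, as an external tensor product or a symmetric square. Its weight spaces are lines, and the $E_j$ and $F_j$ connect them with coefficients $1$ or $q+q^{-1}\neq0$.

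By \cite[\S13.2]{HS}, $\Nic$ is the bosonization $K\#\Nic_J$, where $K$ is the Nichols algebra in $\YD(\Nic_J)$ of the sum of the simple objects $(\operatorname{ad}\Nic_J)F_i$ with $\alpha_i\notin J$. These objects have highest weights $-\alpha_i$, so $K$ is the restriction of $B$. Now \eqref{eq:chB} follows from \eqref{eq:chNic}.

There is a braided equivalence $\YD(K)\simeq\YD(K\#\Nic_J)=\cat$ which preserves underlying graded spaces \cite[\S4]{Bes}. This gives the functor. It also shows that a morphism of $\R$ between objects of $\M^J$ is $B$-linear and $B$-colinear as soon as it is a morphism of $\cat$. This applies to the pivotal isomorphism.
\end{proof}

By \eqref{eq:chB}, the last non-zero component of $B$ is a line of weight $-\varpi$, where
\[
\varpi=\sum_{\beta\in\Delta^+\setminus\Delta_J^+}(N_\beta-1)\beta.
\]
Since this line is an object of $\R$, the weight $\varpi$ is orthogonal to $J$. Its parity is that of $|\Delta^+_{\bar1}|$. Put $\kappa_J=\sum_{\alpha\in\Delta_J^+}N_\alpha\alpha$, so that $\pi=\varpi-2\rho_J+\kappa_J$. For $\lambda\in\Gamma_J$, define
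\[
x_\lambda=\lambda+\rho_J-\tfrac12\varpi\in\Cart^\vee,\qquad
\eta(\lambda)=(-1)^{(1+\varepsilon)\bar\lambda}q^{\langle\kappa_J,\lambda\rangle},\qquad
\lambda^*=\varpi-w_0\lambda.
\]
The character $\eta$ takes values in $\{\pm1\}$, and it is trivial on $Q$ by Lemma \ref{lem:lattice}(1). We have
\begin{equation}\label{eq:theta}
\theta(\lambda)=(-1)^{\bar\lambda}\eta(\lambda)q^{\langle x_0,x_0\rangle-\langle x_\lambda,x_\lambda\rangle},
\qquad x_{\lambda^*}=-w_0x_\lambda,
\qquad\eta(\varpi)=(-1)^{|\Delta^+_{\bar1}|}.
\end{equation}
It follows that $\theta$ is invariant under the affine Weyl group and that $\theta(\lambda^*)=\theta(\lambda)$.

Let $T\in\R$ be a highest-weight module of highest weight $\lambda$, and let $X\in\R$. Evaluation on a highest-weight vector, as in \cite[\S\S3.3--3.4]{PY}, gives
\begin{equation}\label{eq:hopfR}
\langle\theta_T\rangle=\theta(\lambda),\qquad
\langle S'(X,T)\rangle=\sum_{\mu\in\Gamma_J}\dim X_\mu\;\eta(\mu)\,q^{-2\langle x_\lambda,\mu\rangle}.
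\end{equation}

\subsection{Tilting modules}

The tilting modules form a rigid monoidal subcategory $\T\subset\R$. Let $\overline{\T}$ be its quotient by the negligible morphisms. We use the following description, which applies to each simple factor of $\levi$ by \cite{AP,Saw}.

The category $\overline{\T}$ is semisimple. Its simple objects are the Weyl modules $T_\lambda$ with $\lambda\in A$, which are simple and tilting in $\R$. For $\nu\in\Gamma_J$, define an element $[\nu]$ of the Grothendieck ring of $\overline{\T}$ as follows: it is $\det(w)[T_{w\cdot\nu}]$ if $w\cdot\nu\in A$ for some $w\in W\ltimes Q'$, and it is $0$ if $\nu$ is not regular. Then
\begin{equation}\label{eq:fusion}
[T_\lambda]\,[\nu]=\sum_\mu\dim(T_\lambda)_\mu\,[\nu+\mu].
\end{equation}

If $z\in\Lambda^\perp$, then $\langle z,\alpha^\vee\rangle\in N_\alpha\Z$ for all $\alpha\in\Delta_J^+$. So translation by $z$ preserves regularity and normalizes $W\ltimes Q'$. For $\lambda\in A$, let $z*\lambda$ be the point of $A$ in the orbit of $\lambda+z$. This defines an action of $\Lambda^\perp/Q'$ on $A$. The next lemma is a version, for our lattices, of the usual description of simple currents; compare \cite{Saw}.

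\begin{Lem}\label{lem:currents}
Let $z\in\Lambda^\perp$ and $\lambda\in A$.
\begin{enumerate}
\item In $\overline{\T}$ we have $T_{z*0}\otimes T_\lambda\simeq T_{z*\lambda}$. The twist of $T_{z*0}$ is trivial, and its double braiding with $T_\lambda$ is $q^{-2\langle z,\lambda\rangle}$.
\item The action of $\Lambda^\perp/Q'$ on $A$ is free.
\item Let $\nu\in A\cap\Lambda$. If $\langle S'(X,T_\nu)\rangle=\langle S'(X,\unit)\rangle$ for all $X\in\R$ with weights in $\Lambda$, then $\nu\in\Lambda^\perp*0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The map $[\nu]\mapsto[\nu+z]$ is well defined, and it commutes with multiplication by \eqref{eq:fusion}. It is therefore multiplication by $[z]=\pm[T_{z*0}]$, which proves the first claim. The other two follow from
\[
\theta(z*\lambda)=\theta(\lambda+z)=\theta(\lambda)q^{-2\langle z,\lambda\rangle},
\]
where we have used Lemma \ref{lem:lattice}(2).

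(2) We have $z*\lambda\equiv\lambda+z$ modulo $Q$. So $z*\lambda=\lambda$ forces $z\in\Lambda^\perp\cap Q=Q'$.

(3) The characters of the modules $X$ span $\C[\Lambda]^W$. By \eqref{eq:hopfR}, the two homomorphisms $\Lambda\to\C^\times$ given by $\eta\,q^{-2\langle x_\nu,-\rangle}$ and $\eta\,q^{-2\langle x_0,-\rangle}$ agree on this ring. Hence they are conjugate under $W$. Since $\eta$ and $\varpi$ are $W$-invariant, this says that $w\cdot\nu\in\Lambda^\perp$ for some $w\in W$. Then $\nu=(w\cdot\nu)*0$.
\end{proof}

\section{The relative modular category of a Levi subalgebra}\label{sec:main}

\subsection{Basic definitions}

Let $\A=K^b(\overline{\T})$ be the bounded homotopy category. We give it the braiding with Koszul signs and the termwise twist. Because $\overline{\T}$ is semisimple, $\A$ is a semisimple braided pivotal tensor category. Its simple objects are the $T_\lambda[k]$ with $\lambda\in A$ and $k\in\Z$.

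Tilting complexes modulo negligible summands were used by Gruber \cite{Gru} to study tensor products. We need the following form of this construction.

\begin{Prop}\label{prop:Phi}
There is a $\C$-linear braided pivotal functor $\Phi:\R\to\A$ which preserves the $\Gamma_J/Q$-grading and restricts to the quotient functor on $\T$.
\end{Prop}

\begin{proof}
Tilting modules have no higher extensions between them and generate $D^b(\R)$. Hence $K^b(\T)\to D^b(\R)$ is an equivalence; see \cite[\S1.5]{BBM} or \cite{Gru}. The tensor product of $\R$ is exact, so this is a braided monoidal equivalence. Let $\Phi$ be the composite of $\R\to D^b(\R)$, a quasi-inverse of the equivalence, and $K^b(\T)\to K^b(\overline{\T})$. Each of the three functors is braided and preserves the grading and the twist.
\end{proof}

Put $\Bb=\Phi(B)=\bigoplus_k\Bb_k$. This is a Hopf algebra in $\A$ with invertible antipode. The component $\Bb_k$ has height $-k$, we have $\Bb_0=\unit$, and the last non-zero component is $T_{-\varpi}$.

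\begin{Def}
Let $\cat^J=\YD(\Bb)$.
\end{Def}

The weights of $B$ lie in $\Lambda$, so $\A$ and $\cat^J$ are graded by $\Gamma_J/\Lambda$. Let $\Gr\subset\Gamma_J/\Lambda$ be the subgroup of those $g$ with $\A_g\neq0$. In Case I, every class in $\Gamma_J/\Lambda$ contains an even weight orthogonal to $J$. Hence $\Gr=\Gamma_J/\Lambda$ in that case, and $\Gr$ is a torus of dimension $n+1-|J|$.

By Section \ref{sec:YD} and Proposition \ref{prop:B}, there are braided functors
\begin{equation}\label{eq:roof}
\cat\longleftarrow\M^J\stackrel{\Phi}{\longrightarrow}\cat^J.
\end{equation}

\begin{Ex}\label{ex:notTilting}
The module $B$ need not be tilting. In Case I, take $r$ odd, $n\geq4$ and $J=\{\alpha_1,\alpha_2\}$. Put $u_i=e^{\delta_4-\delta_i}$ for $i=1,2,3$. By \eqref{eq:chB}, the character of the summand of $B$ with weights in $-r\alpha_3+Q$ is the sum of all monomials of degree $r$ in the $u_i$ other than the $u_i^r$. In terms of Schur functions, this is $s_{(r-1,1)}-s_{(r-2,1,1)}$. The negative coefficient excludes a Weyl filtration.
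\end{Ex}

In $\cat^J$, the action of $\Bb_k$ lowers the height by $k$, and the corresponding component of the coaction raises it by $k$. In particular, every non-zero object has non-zero coinvariants.

Let $X\in\A$ be simple. The component of $M(X)$ of greatest height is $X$, and it generates $M(X)$. So $M(X)$ has a unique simple quotient $L(X)$, and all endomorphisms of quotients of $M(X)$ are scalars. By \eqref{eq:adj}, the map $X\mapsto L(X)$ is a bijection between the simple objects of $\A$ and those of $\cat^J$. If $L(X)$ is projective, then $M(X)=L(X)$. We abbreviate $M(T_\lambda)$ and $L(T_\lambda)$ to $M(\lambda)$ and $L(\lambda)$.

\subsection{Generic semisimplicity}

Let $\SSS\subset\Gr$ be the set of degrees $g$ for which $\cat^J_g$ is not semisimple.

\begin{Thm}\label{thm:generic}
For each $g\in\Gr$, we have $g+[t\xi]\notin\SSS$ for all but countably many $t\in\C$. The set $\SSS$ is small and symmetric.
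\end{Thm}

\begin{proof}
For a simple object $X\in\A$, let $p=\epsilon_{\Bb}\otimes\id:M(X)\to X$ and consider
\[
s_X=(\id\otimes p)\,\delta\in\End_\A(\Bb\otimes X).
\]
This is the analogue of the Shapovalov form. It is a morphism of comodules from $M(X)$ to the cofree comodule $\Bb\otimes X$, and it preserves each $\Bb_k\otimes X$. Restrict \eqref{eq:YD}, for $Y=M(X)$, to $\Bb\otimes X$ and compose with $\id\otimes p$. The result is
\begin{equation}\label{eq:rec}
(m\otimes\id)(\id\otimes c_{X,\Bb})(s_X\otimes\id)(\id\otimes c_{\Bb,X})(\Delta_{\Bb}\otimes\id)=\id.
\end{equation}

Replace $X$ by $X_t=X\otimes T_{t\xi}$. Since $T_{t\xi}$ is invertible, we may view $s_{X_t}$ as an element of the finite-dimensional algebra $\End_\A(\Bb\otimes X)$. The double braiding of $T_{t\xi}$ with $\Bb_i$ is $q^{2ti}$. On $\Bb_k\otimes X_t$, split the left side of \eqref{eq:rec} according to the components $\Bb_{k-i}\otimes\Bb_i$ of the coproduct. The term $i=0$ is $s_{X_t}$ itself. The term $i>0$ is $q^{2ti}$ times a linear function, independent of $t$, of the restriction of $s_{X_t}$ to $\Bb_{k-i}\otimes X$. By induction on $k$, the element $s_{X_t}$ is a polynomial in $q^{2t}$ with constant term $\id$. It is therefore invertible for all but countably many $t$.

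The category $\A_g$ has countably many simple objects. So for all but countably many $t$, the map $s_Y$ is invertible for every simple $Y\in\A_{g+[t\xi]}$. Fix such a $t$. Then $M(Y)$ is a cofree comodule, and its coinvariants are $Y$. Every non-zero subobject contains $Y$, so $M(Y)$ is simple.

Cofree comodules are injective, because $\A$ is semisimple. Thus every simple object of $\cat^J_{g+[t\xi]}$, and hence every object, is an injective comodule. It follows that taking coinvariants is exact on $\cat^J_{g+[t\xi]}$. By \eqref{eq:adj} its simple objects are projective, so it is semisimple.

Given $g_1,\dots,g_s\in\Gr$, we can now choose $t$ with $[t\xi]-g_i\notin\SSS$ for all $i$. Hence $\SSS$ is small. It is symmetric by duality.
\end{proof}

In particular, $\cat^J$ has a non-zero projective object. By rigidity it has enough projectives, and its projective and injective objects coincide.

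\subsection{Ribbon structure}

\begin{Prop}\label{prop:ribbon}
The pivotal structure of $\A$ lifts to $\cat^J$ and makes it a ribbon category. If $Y$ is a non-zero quotient of $M(\lambda)$ and $X\in\cat^J$, then
\begin{equation}\label{eq:leading}
\langle\theta_Y\rangle=\theta(\lambda),\qquad
\langle S'(X,Y)\rangle=\langle S'_\A(X,T_\lambda)\rangle,
\end{equation}
where the last scalar is computed in $\A$.
\end{Prop}

\begin{proof}
Let $j_X:X\to X^{\vee\vee}$ be the pivotal isomorphism of $\A$. By Propositions \ref{prop:B} and \ref{prop:Phi}, it is a morphism of $\cat^J$ whenever $X$ lies in the image of $\M^J$. Taking $X=M(\unit)$ and $X=\Bb_{\mathrm{ad}}$, we see that $j$ is $\Bb$-linear on the regular module and $\Bb$-colinear on the regular comodule.

The modules on which $j$ is linear include the trivial ones and are closed under tensor products and quotients. Every module is a quotient of the tensor product of the regular module with a trivial one. So $j$ is linear on all modules. Dually, it is colinear on all comodules. Hence $j$ is a pivotal structure on $\cat^J$.

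By \eqref{eq:braid}, the braiding $\tilde c_{X,Y}$ is the sum of $c_{X,Y}$ and of terms which raise the height in $X$ and lower it in $Y$. These further terms vanish on the top component of the first factor, and on the bottom component of the second. Evaluating $\theta_Y$ on the top component $T_\lambda\subset Y$ gives the first equality in \eqref{eq:leading}. For the second, $\tilde c_{Y,X}$ agrees with $c_{Y,X}$ on $T_\lambda\otimes X$. The further terms of $\tilde c_{X,Y}$ change the height in $X$, so the partial trace kills them.

In the same way, $\theta'_{M(\lambda)}$ can be evaluated in $\A$ on the bottom component $T_{\lambda-\varpi}$. The dual of this component is $T_{\lambda^*}$, so
\[
\langle\theta'_{M(\lambda)}\rangle=\theta(\lambda^*)=\theta(\lambda).
\]
We conclude as in \cite{GP}. The monoidal automorphism $\theta^{-1}\theta'$ of the identity functor is trivial on all Verma modules, and hence on all objects of degree outside $\SSS$. Given a homogeneous $X$, choose a non-zero Verma module $U$ such that the degree of $X\otimes U$ is outside $\SSS$. The automorphism is trivial on $X\otimes U$ and on $U$, and so on $X$.
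\end{proof}

Both functors in \eqref{eq:roof} are now braided and pivotal, and $M(\lambda)$ is the image of the Verma module $B\otimes T_\lambda\in\M^J$. Consequently, the scalar assigned to a $(1,1)$-tangle colored by objects $M(\lambda)$ can be computed with the $R$-matrix of $\cat$.

\subsection{Modified traces}

\begin{Prop}\label{prop:unimodular}
The category $\cat^J$ is unimodular.
\end{Prop}

\begin{proof}
Let $E$ be the socle of the projective cover of $\unit$. It is simple, since the cover is an indecomposable injective. Choose $t$ with $[t\xi]\notin\SSS$, put $U=M(t\xi)$, and let $V$ be any simple object of the same degree. The multiplicity of the cover as a summand of the projective object $V\otimes U^\vee$ can be read from the head or from the socle. This gives
\[
\dim\Hom(V,U)=\dim\Hom(V\otimes U^\vee,\unit)=\dim\Hom(E,V\otimes U^\vee)=\dim\Hom(E\otimes U,V).
\]
By semisimplicity, $E\otimes U\simeq U$. The top component of $U$ is invertible, so the top component of $E$ is $\unit$. Thus $E\simeq L(\unit)=\unit$.
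\end{proof}

By (F1), the category $\cat^J$ has a nondegenerate modified trace. To compute it, define functions of $x,y\in\Cart^\vee$ by
\[
D(x)=\prod_{\alpha\in\Delta_J^+}\{\langle x,\alpha\rangle\},\qquad
s(x,y)=\sum_{w\in W}\det(w)\,q^{-2\langle x,wy\rangle},
\]
\[
P(x)=\prod_{\beta\in\Delta^+\setminus\Delta_J^+}\ \sum_{k=0}^{N_\beta-1}\eta(\beta)^k\,q^{(2k+1-N_\beta)\langle x,\beta\rangle}.
\]
The function $s$ is symmetric, and $D(x_\lambda)\neq0$ exactly when $\lambda$ is regular. The substitution $e^\mu\mapsto\eta(\mu)q^{-2\langle x,\mu\rangle}$ sends $\ch B$ to $q^{\langle x,\varpi\rangle}P(x)$. In particular, $P$ is $W$-invariant.

\begin{Lem}\label{lem:hopf}
Let $\lambda,\mu\in A$ and let $Y$ be a non-zero quotient of $M(\lambda)$. Then
\[
\langle S'(M(\mu),Y)\rangle=(-1)^{|\Delta_J^+|}\,\eta(\mu)\,s(x_\lambda,x_\mu)\,\frac{P(x_\lambda)}{D(x_\lambda)}.
\]
\end{Lem}

\begin{proof}
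By \eqref{eq:leading} and Proposition \ref{prop:Phi}, the scalar equals $\langle S'(B\otimes T_\mu,T_\lambda)\rangle$ computed in $\R$. We apply \eqref{eq:hopfR}. The factor $B$ contributes $q^{\langle x_\lambda,\varpi\rangle}P(x_\lambda)$. By Weyl's character formula, $T_\mu$ contributes
\[
(-1)^{|\Delta_J^+|}\eta(\mu)\,s(x_\lambda,\mu+\rho_J)/D(x_\lambda).
\]
Finally, $q^{\langle x_\lambda,\varpi\rangle}s(x_\lambda,\mu+\rho_J)=s(x_\lambda,x_\mu)$, because $\varpi$ is $W$-invariant.
\end{proof}

Hopf links are used in \cite[\S3.4]{PY} both to detect projectivity and to normalize the trace. Here they also determine the critical set.

\begin{Thm}\label{thm:dim}
Let $\lambda\in A$. The simple object $L(\lambda)$ is projective if and only if $P(x_\lambda)\neq0$. The modified trace can be normalized so that, for all such $\lambda$,
\begin{equation}\label{eq:dim}
\qd(M(\lambda))=\eta(\lambda)\,\frac{D(x_\lambda)}{P(x_\lambda)}.
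\end{equation}
In particular, $\SSS$ consists of the classes of those $\lambda\in A$ with $P(x_\lambda)=0$.
\end{Thm}

\begin{proof}
The function $t\mapsto P(x_{t\xi})$ is a non-zero Laurent polynomial in $q^t$. So we may choose $t$ with $[t\xi]\notin\SSS$ and $P(x_{t\xi})\neq0$. Put $U=M(t\xi)$. Since $x_{t\xi}-\rho_J$ is $W$-invariant, Weyl's denominator formula shows that $s(x_\lambda,x_{t\xi})$ is a non-zero multiple of $D(x_\lambda)$. It is therefore non-zero.

If $P(x_\lambda)\neq0$, then $S'(U,L(\lambda))$ is invertible by Lemma \ref{lem:hopf}. It factors through the projective object $L(\lambda)\otimes U\otimes U^\vee$, so $L(\lambda)$ is projective.

Conversely, if $L(\lambda)$ is projective, then it equals $M(\lambda)$. The symmetry in (F1) and Lemma \ref{lem:hopf} give
\[
\qd(M(\lambda))\,\frac{P(x_\lambda)}{D(x_\lambda)}=\eta(\lambda)\,\qd(U)\,\frac{P(x_{t\xi})}{D(x_{t\xi})}\neq0.
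\]
So $P(x_\lambda)\neq0$. If the trace is normalized so that \eqref{eq:dim} holds for $U$, then it holds for $M(\lambda)$.
\end{proof}

We use this normalization from now on.

\subsection{Relative modularity}

Let $\FR=(\Lambda^\perp/Q')\times\Z$, and put $\sigma(z,k)=T_{z*0}[k]\in\A_0$. By Lemma \ref{lem:currents}(1), this object is transparent in $\A_0$. With the trivial action and coaction it is therefore an object of $\cat^J_0$.

\begin{Lem}\label{lem:premod}
The objects $\sigma(z,k)$ form a free realization of $\FR$, for which $\cat^J$ is relative pre-modular with $\psi([\lambda],(z,k))=q^{-2\langle\lambda,z\rangle}$.
\end{Lem}

\begin{proof}
By \eqref{eq:braid}, the braidings of $\sigma(z,k)$ with objects of $\cat^J$ are those of $\A$. Lemma \ref{lem:currents}(1) gives the trivial twist and the formula for $\psi$.

The same lemma shows that the objects $\sigma(z,k)$ span a pointed symmetric category with group $\FR$. Its quadratic form is a homomorphism to $\{\pm1\}$, and so is the diagonal of a bicharacter. Hence its associator can be trivialized \cite[\S8.4]{EGNO}, and $\sigma$ is a monoidal functor.

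We have $\sigma(z,k)\otimes L(T_\lambda[k'])\simeq L(T_{z*\lambda}[k+k'])$. So the action of $\FR$ on simple objects is free, by Lemma \ref{lem:currents}(2). There are finitely many orbits in each degree because $\Lambda/\Lambda^\perp$ is finite. The remaining requirements are Theorem \ref{thm:generic} and Propositions \ref{prop:ribbon} and \ref{prop:unimodular}.
\end{proof}

For finite categories, the first half of the next proof is due to Shimizu \cite{Shi}. It tests against a Verma module, which need not be simple. The assumption $r\nmid n$ is used in \cite{PY} to provide a simple test module, so it does not arise here.

\begin{Lem}\label{lem:transparent}
Every object $Y\in\cat^J_0$ which is transparent in $\cat^J_0$ is a direct sum of objects of $\sigma(\FR)$.
\end{Lem}

\begin{proof}
Let $u:\unit\to M(\unit)=\Bb$ be the unit, which is coinvariant. By \eqref{eq:braid},
\[
\tilde c_{Y,M(\unit)}\,\tilde c_{M(\unit),Y}\,(u\otimes\id_Y)=\delta_Y.
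\]
So the coaction on $Y$ is trivial. Using this, we find
\[
(\epsilon_{\Bb}\otimes\id_Y)\,\tilde c_{Y,\Bb_{\mathrm{ad}}}\,\tilde c_{\Bb_{\mathrm{ad}},Y}=a_Y,
\]
so the action is trivial too.

Hence $Y$ is a direct sum of simple objects $T_\nu[k]$ of $\A_0$, and its braidings are those of $\A$. Every $X\in\A_0$ is a summand of the object underlying $M(X)\in\cat^J_0$. So each $T_\nu$ is transparent in $\A_0$. Applying this to the objects $\Phi(X)$, where $X\in\R$ has weights in $\Lambda$, we obtain the hypothesis of Lemma \ref{lem:currents}(3). Therefore $\nu\in\Lambda^\perp*0$.
\end{proof}

\begin{Thm}\label{thm:main}
In Cases I and II, let $J$ be a set of even simple roots whose alcove is non-empty. Then $\cat^J$ is relative modular, with
\[
\zeta=(-1)^{|\Delta_J^+|+|\Delta^+_{\bar1}|}\,|\Lambda/\Lambda^\perp|.
\]
For $\g=\ospn$, this is $\zeta=(-1)^{|\Delta_J^+|}\ell^{n+1}$.
\end{Thm}

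\begin{proof}
We first reduce \eqref{eq:mod} to the computation of a scalar, as in \cite{DGP,GPR,PY}. Let $g,h\notin\SSS$, let $V,V'\in\Theta(g)$ and put $f=f^h_{V\otimes V'^\vee}$. By (F2) and Lemma \ref{lem:transparent}, $f$ factors through a sum of objects of $\sigma(\FR)$. By freeness, the space
\[
\Hom(V\otimes V'^\vee,\sigma(z,k))=\Hom(V,\sigma(z,k)\otimes V')
\]
vanishes unless $V=V'$ and $(z,k)=0$. So $f=0$ if $V\neq V'$, and $f$ is a multiple of $\coev_V\circ\ev_V$ if $V=V'$. The modified trace of $\coev_V\circ\ev_V$ is $\qd(V)$. It remains to show that $\mt(f)=\zeta$ when $V=V'$.

We choose the representatives in each $\Theta(g)$ to be of the form $M(\lambda)$. Write $V=M(\lambda)$ and $x=x_\lambda$. The dual $V^\vee$ is a simple projective with top component $T_{\lambda^*}$, so it is $M(\lambda^*)$. By (F1), and since $S'(-,U)$ is multiplicative,
\[
\mt(f)=\sum_{U\in\Theta(h)}\qd(U)^2\,\langle S'(V,U)\rangle\,\langle S'(V^\vee,U)\rangle.
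\]
Insert Lemma \ref{lem:hopf} and \eqref{eq:dim}. By \eqref{eq:theta}, we have $\eta(\lambda)\eta(\lambda^*)=(-1)^{|\Delta^+_{\bar1}|}$ and $s(x_{\lambda^*},y)=(-1)^{|\Delta_J^+|}s(-x,y)$. We obtain
\begin{equation}\label{eq:sum}
\mt(f)=(-1)^{|\Delta_J^+|+|\Delta^+_{\bar1}|}\sum_{M(\mu)\in\Theta(h)}s(x,x_\mu)\,s(-x,x_\mu).
\end{equation}

Regard $h$ as a coset of $\Lambda$ in $\Gamma_J$. For any $\mu\in h$,
\[
s(x,x_\mu)\,s(-x,x_\mu)=\sum_{w,w'\in W}\det(ww')\,q^{-2\langle wx-w'x,\,x_\mu\rangle}.
\]
Since $wx-w'x\in Q$, each term depends only on the class of $\mu$ in $h/\Lambda^\perp$. The expression is invariant under the dot action of $W$. It vanishes when $\mu$ is not regular, because a reflection then fixes $x_\mu$ modulo $Q'$.

The set $\Theta(h)$ indexes the $W$-orbits of regular elements of $h/\Lambda^\perp$, and these orbits are free by Lemma \ref{lem:lattice}(3). So the sum in \eqref{eq:sum} equals
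\[
\frac1{|W|}\sum_{w,w'\in W}\det(ww')\sum_{\mu\in h/\Lambda^\perp}q^{-2\langle wx-w'x,\,x_\mu\rangle}.
\]
The inner sum vanishes unless $wx-w'x\in\Lambda^\perp\cap Q=Q'$. As $\lambda$ is regular, this forces $w=w'$. The total is therefore $|\Lambda/\Lambda^\perp|$, as required. In Case I we have $|\Delta^+_{\bar1}|=2n$ and $|\Lambda/\Lambda^\perp|=\ell^{n+1}$.
\end{proof}

\begin{Cor}\label{cor:PY}
The category $\cat$ of weight modules for $\ospn$ is relative modular for all $n\geq1$ and all $r\geq3$ with $r\neq4$. Its relative modularity parameter is $\ell^{n+1}$.
\end{Cor}

\begin{proof}
If $J=\varnothing$, then $\R=\T=\overline{\T}$, and $\Bb=\Nic$ lies in cohomological degree zero. So $\cat^\varnothing=\bigoplus_{k\in\Z}\cat[k]$. The objects $M(\lambda)$ lie in $\cat$, and the relative modular structure restricts to $\cat$ with $\FR=\Lambda^\perp$.
\end{proof}

\begin{Ex}
Let $\g=\ospn$ with $r$ odd. Then $\eta(\lambda)=(-1)^{\bar\lambda}$ and $x_\lambda=\lambda-\frac\pi2+r\rho_J$. For even $\lambda$, and up to a sign depending only on $J$, formula \eqref{eq:dim} reads
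\[
\qd(M(\lambda))=\frac{\prod_{\alpha\in\Delta^+_{\bar0}}\{\langle\lambda-\frac\pi2,\alpha\rangle\}}
{\prod_{\beta\in\Delta^+_{\bar1}}\{\langle\lambda-\frac\pi2,\beta\rangle\}\ \prod_{\alpha\in\Delta^+_{\bar0}\setminus\Delta_J^+}\{r\langle\lambda-\frac\pi2,\alpha\rangle\}},
\]
where $\Delta^+_{\bar0}$ is the set of even positive roots. For $J=\varnothing$ this is the formula of \cite{PY}. The factors $\{r\langle\lambda-\frac\pi2,\alpha\rangle\}$ with $\alpha\in\Delta_J^+$, which are absent here, vanish identically on $\Gamma_J$. A degree $[\lambda]$ lies outside $\SSS$ whenever $2\langle\lambda,\beta\rangle\notin\Z$ for all $\beta\in\Delta^+\setminus\Delta_J^+$.
\end{Ex}

\begin{Ex}
Let $\g=\ospn$, let $J=\{\alpha_1,\dots,\alpha_n\}$ and let $r=4(k+n+1)$ with $k\geq0$. The $\mathfrak{sp}(2n)$-components of the weights in $A$ are the integrable weights of level $k$. Each $M(\lambda)$ is the reduction of a Kac module, of dimension $2^{2n}\dim T_\lambda$. We have $\Gr\simeq\C^\times$, and each set $\Theta(g)$ has $\ell\binom{n+k}{n}$ elements. Here $x_\lambda=\lambda+\rho$, and
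\[
\qd(M(\lambda))=\eta(\lambda)\,\frac{\prod_{\alpha\in\Delta^+_{\bar0}}\{\langle\lambda+\rho,\alpha\rangle\}}{\prod_{\beta\in\Delta^+_{\bar1}}\{\langle\lambda+\rho,\beta\rangle\}}.
\]
\end{Ex}

\subsection{Stabilization coefficients}\label{sec:stab}

By Lemma \ref{lem:lattice}(2), the function $\theta$ descends to $\Lambda/\Lambda^\perp$.

\begin{Prop}
The stabilization coefficients of $\cat^J$ are
\[
\Delta_-=(-1)^{|\Delta_J^+|}\,q^{-2\langle x_0,x_0\rangle}\sum_{\nu\in\Lambda/\Lambda^\perp}\theta(\nu)^{-1},
\qquad\Delta_+=\zeta/\Delta_-.
\]
\end{Prop}

\begin{proof}
We use the limit argument of \cite[\S3.6]{PY}. Let $\lambda=t\xi$ with $t\notin\mathbb R$, and put $x=x_\lambda$. By Theorem \ref{thm:dim}, $[\lambda]\notin\SSS$. By (F3), Lemma \ref{lem:hopf} and \eqref{eq:dim},
\[
(-1)^{|\Delta_J^+|}\Delta_-=\sum_{M(\mu)\in\Theta([\lambda])}\frac{D(x_\mu)P(x)}{D(x)P(x_\mu)}\,\frac{s(x,x_\mu)}{\theta(\lambda)\theta(\mu)}.
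\]
Under the dot action of $W$ on $\mu$, the factors $P(x_\mu)$ and $\theta(\mu)$ are invariant. The factor $D(x_\mu)$ is anti-invariant and vanishes when $\mu$ is not regular. Expanding $s$ therefore gives a sum over all $\mu=\lambda+\nu$ with $\nu\in\Lambda/\Lambda^\perp$. By \eqref{eq:theta}, this sum is
\[
q^{-2\langle x_0,x_0\rangle}\sum_{\nu\in\Lambda/\Lambda^\perp}\frac{D(\rho_J+\nu)}{D(\rho_J)}\,\frac{P(x)}{P(x+\nu)}\,\theta(\nu)^{-1}q^{-2\langle x_0,\nu\rangle}.
\]
It does not depend on $t$. As $|q^t|\to\infty$, the ratio $P(x)/P(x+\nu)$ tends to $q^{-\langle\varpi,\nu\rangle}$. In the limit, the term indexed by $\nu$ becomes
\[
\frac{D(\rho_J+\nu)}{D(\rho_J)}\,\theta(\nu)^{-1}q^{-2\langle\rho_J,\nu\rangle}
=\frac1{D(\rho_J)}\sum_{w\in W}\det(w)\,q^{2\langle\rho_J,w\rho_J\rangle}\,\theta(w^{-1}\nu)^{-1}.
\]
The equality uses Weyl's denominator formula and the invariance of $\theta(\nu)q^{2\langle\rho_J,\nu\rangle}$ under the linear action of $W$. Summing over $\nu$ and applying the denominator formula again gives $\Delta_-$. The formula for $\Delta_+$ follows from (F3).
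\end{proof}

\end{document}
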